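\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\MM{\mathcal M}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\TT{\mathcal T}
\def\WW{\mathcal W}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}

\title[Faithful extensions of topological flows]{Faithful zero-dimensional and symbolic extensions of topological flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An extension is faithful when every invariant measure has exactly one invariant lift. We prove that every topological flow has a faithful principal extension by a suspension flow over a zero-dimensional system, whose roof function takes two prescribed rationally independent values. Rationally dependent values, and in particular a constant roof, are impossible in general. The extension creates no new eigenfunction, and the theorem holds for all continuous actions of $\R^d$. We deduce that every symbolic extension of a flow may be replaced by a faithful one with the same entropy function, and we obtain a topological form of Rudolph's two-step coding theorem with the optimal entropy bound. We also answer two questions of Burguet and Shi on singular suspension flows.
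\end{abstract}

\maketitle

\section{Introduction}

A topological extension $\pi:Y\to X$ is \emph{principal} when it preserves the entropy of each invariant measure, and \emph{faithful} when it is one-to-one on invariant measures. An extension with both properties identifies the two simplices of invariant measures together with their entropy functions. It then preserves unique ergodicity and the number of equilibrium states of any continuous potential, which a merely principal extension need not do.

For discrete systems, T.~Downarowicz and D.~Huczek built a zero-dimensional principal extension in \cite{DH13} and made it faithful in \cite{DH12}. Huczek treated free actions of countable amenable groups \cite{Huc}, and J.~Serafin \cite{Ser12} gave a faithful version of the symbolic extensions of M.~Boyle and Downarowicz \cite{BD04}.

For flows, the role of zero-dimensional systems is played by their suspensions. D.~Burguet \cite{Bur19} obtained a strongly isomorphic zero-dimensional extension for flows without fixed points having the small flow boundary property; see \cite{GS,DGL} for later work on this property. For arbitrary flows, the best result known to us is due to Burguet and R.~Shi \cite[Theorem 2.1]{BS}: there is a zero-dimensional principal extension with roof function $1$. Their construction begins by suspending the time-one map, which amounts to taking the product with a circle. This may give a measure uncountably many lifts, and no further extension can repair the loss.

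In Section \ref{zero} we show that every flow has a zero-dimensional extension which is both principal and faithful. It is also faithful for every time-$t$ map, $t\neq0$, and weakly mixing measures have weakly mixing lifts. The roof function takes its values in any prescribed pair $\{\alpha,\beta\}$ of rationally independent positive numbers, and this condition on the values is optimal. Such roofs were obtained by D.~Rudolph \cite{Rud76} for aperiodic measure-preserving flows and by K.~Slutsky \cite{Slu19} for free Borel flows. Our proof applies to every continuous action of $\R^d$, free or not. The two intervals are then replaced by $2^d$ boxes, as in \cite{Rud88}. The theorems of \cite{DH12,DH13} are not used.

In Section \ref{appli} we make the symbolic extensions of \cite[Theorem 3.2]{BS} faithful. We then show that a flow is a faithful factor of a flow of \emph{unlabelled} tilings by intervals of lengths $\alpha$ and $\beta$, as soon as its symbolic extension entropy is less than the root $h$ of $e^{-\alpha h}+e^{-\beta h}=1$.

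The last part (Section \ref{sing}) is independent of the main construction. It exhibits a singular symbolic flow with finite entropy and no symbolic extension, orbit equivalent to one with the same entropy and a principal symbolic extension. This settles Questions 4.9 and 4.11 of \cite{BS}. Statements of \cite{BS} are numbered as in the arXiv version of May 2021.

\section{Faithful zero-dimensional principal extension}\label{zero}

Phase spaces are compact and metrizable, and $\dist$ denotes a compatible metric. A \emph{flow} (resp.\ \emph{semi-flow}, \emph{$\R^d$-flow}) $(X,\Phi)$ is a jointly continuous action $\Phi=(\phi_t)_t$ of $\R$ (resp.\ $[0,\infty)$, $\R^d$). Its set of invariant probability measures is $\MM_\Phi(X)$. Entropy refers to the integer times. On $\R^d$ we use the sup norm $\|\cdot\|$, we write $|B|$ for the volume of $B$, and we put $e_\theta(t)=\exp(2\pi i\,\theta\cdot t)$. Throughout the paper $0<\alpha<\beta$ are fixed and rationally independent.

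\subsection{Suspension semi-flows and tilings}

Given a continuous map $S:Z\to Z$ and a continuous $r:Z\to(0,\infty)$, the \emph{suspension} $Z^r$ is the set $\{(z,t):0\le t\le r(z)\}$, with $(z,r(z))$ glued to $(Sz,0)$, on which we move vertically at unit speed. Normalizing $m\times\mathrm{Leb}$ gives a bijection $\Theta$ from the invariant measures of $S$ to those of $Z^r$. Abramov's formula reads $h(\Theta m)=h(m)/\int r\,dm$.

Let $P$ be a compact zero-dimensional space of \emph{types}. Each type $a$ carries a box $B_a=\prod_{i=1}^d[0,s_i)$, its \emph{shape}, which is locally constant in $a$. A \emph{tile} is a pair $(a,c)\in P\times\R^d$; it occupies $c+B_a$ and has \emph{corner} $c$. A \emph{$P$-tiling} of a subset of $\R^d$ is a set of tiles partitioning it. The $P$-tilings of $\R^d$ form a compact metrizable space $\Omega_P$ for the Chabauty topology. Thus $\TT_n\to\TT$ when every tile of $\TT$ is a limit of tiles of $\TT_n$ and every subsequential limit of tiles of $\TT_n$ belongs to $\TT$. The translations $\TT\mapsto\TT-t$ make $\Omega_P$ an $\R^d$-flow. If all sides are at least $p$, distinct corners of a tiling are at distance at least $p$.

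An \emph{$(\alpha,\beta)$-tiling flow} is a closed invariant subset of some $\Omega_P$ where all shapes have their sides in $\{\alpha,\beta\}$. Its \emph{transversal} consists of the tilings with a corner at $0$, and we call the flow \emph{zero-dimensional} when its transversal is. For $d=1$ it is the suspension of the first return map to the transversal, under a continuous roof with values in $\{\alpha,\beta\}$.

\subsection{Extensions}

An \emph{extension} $\pi:(Y,\Psi)\to(X,\Phi)$ is a continuous equivariant surjection. As the acting semigroups are abelian, every invariant measure on $X$ has at least one invariant lift. We say that $\pi$ is
\begin{itemize}
\item \emph{principal} if $h(\nu)=h(\pi\nu)$ for all $\nu\in\MM_\Psi(Y)$,
\item \emph{faithful} if $\nu\mapsto\pi\nu$ is injective on $\MM_\Psi(Y)$,
\item \emph{symbolic} if $Y$ is a two-sided subshift on a finite alphabet or, in the case of flows, a suspension over such a subshift.
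\end{itemize}
The first two properties are stable under composition, and under restriction to a subsystem mapping onto $X$.

\subsection{Construction}

The main results are the following.

\begin{thm}\label{main}
Every topological semi-flow has a faithful principal extension by a suspension $Z^r$, where $(Z,S)$ is zero-dimensional and aperiodic and $r$ takes its values in $\{\alpha,\beta\}$. If the maps $\phi_t$ are onto, $S$ may be chosen invertible.
\end{thm}

\begin{thm}\label{maind}
Every $\R^d$-flow $(X,\Phi)$ has an extension $\pi:(Y,\Psi)\to(X,\Phi)$ by a free zero-dimensional $(\alpha,\beta)$-tiling flow such that:
\begin{enumerate}
\item $\pi$ is principal, and even $h(\nu\,|\,X)=0$ for all $\nu\in\MM_\Psi(Y)$;
\item $\pi$ is faithful, and remains so when the actions are restricted to any lattice of $\R^d$;
\item for all $\nu\in\MM_\Psi(Y)$, every eigenfunction of $(Y,\Psi,\nu)$ is almost everywhere a function of $\pi(y)$.
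\end{enumerate}
If $X$ is minimal, $Y$ may be chosen minimal.
\end{thm}

We tile larger and larger boxes at random, with a law depending continuously on $x\in X$. Each box is filled with boxes of the previous generation, as in a fusion rule \cite{FS14}. Proposition \ref{key} allows us to do so with few fillings above each $x$, all having nearly the same statistics. In the inverse limit the first property yields (1), and the second yields (2) and (3). A last step makes the transversal zero-dimensional.

\subsubsection{Refinement of a tiling rule}

A \emph{rule} $\PP$ consists of rationally independent numbers $0<p<q$, a finite set $P$ of types whose shapes have sides in $\{p,q\}$, and continuous functions $\rho_a:X\to[0,1]$, $a\in P$, such that
$$\sum_{a:\,B_a=B}\rho_a=1\qquad\text{for each of the $2^d$ possible shapes $B$.}$$
We let $K_a$ be the closure of $\{\rho_a>0\}$. A rule $\PP'$ \emph{refines} $\PP$ when each $b\in P'$ comes with a $P$-tiling $w(b)$ of $B_b$ such that $\phi_cK_b\subset K_a$ for all $(a,c)\in w(b)$.

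\begin{lem}\label{split}
For any $\epsilon>0$, any rule has a refinement with the same $p,q$ such that $\diam(\phi_tK_b)\le\epsilon$ for all its types $b$ and all $t\in B_b$.
\end{lem}

\begin{proof}
Take a finite partition of unity $(u_i)$ on $X$ with sufficiently small supports. Use the types $b=(a,i)$, with $B_b=B_a$, $\rho_b=\rho_au_i$ and $w(b)=\{(a,0)\}$.
\end{proof}

Given a rule, put $F_a=\rho_a$ if $B_a=[0,p)^d$ and $F_a=0$ otherwise. For a $P$-tiling $w$ of a box $B$ we consider the discrepancy
$$\Delta_{a,\theta}(x,w)=|B_a|\sum_{c:\,(a,c)\in w}e_\theta(c)-\int_BF_a(\phi_tx)e_\theta(t)\,dt .$$
Its modulus is at most $2|B|$.

\begin{prop}\label{key}
For any $\epsilon\in(0,1]$, any rule $\PP$ has a refinement $\PP'$ with $p'\ge1/\epsilon$ such that:
\begin{itemize}
\item[(i)] $\sum_{a\in P}|\Delta_{a,\theta}(x,w(b))|\le\epsilon|B_b|$ for all $b\in P'$, $x\in K_b$ and $\|\theta\|\le1/\epsilon$;
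\item[(ii)] for every $x\in X$, the set $\{\phi_tx:t\in[0,1]^d\}$ meets $K_b$ for at most $\exp(\epsilon p'^d)$ types $b\in P'$.
\end{itemize}
Moreover $p'$, $q'$ and the coordinates of the corners of each $w(b)$ belong to $\Z p+\Z q$.
\end{prop}

\begin{proof}
Let $\gamma=\epsilon/(7\,\sharp P)$. In this proof $\theta$ always satisfies $\|\theta\|\le1/\epsilon$.

\medskip
\underline{\emph{Step 1:} A random tiling with few values and the right mean.}
For $j\in\{0,\dots,J\}^d$ let $u_j\in[0,p)^d$ be the residue of $qj$ modulo $p\Z^d$. Since $q/p$ is irrational, these points equidistribute as $J\to\infty$. The functions $u\mapsto\rho_a(\phi_ux)e_\theta(u)$ are uniformly bounded and equicontinuous on $[0,p]^d$. We may therefore fix $J\ge1$ such that, for all $a,x,\theta$,
\begin{equation}\label{weyl}
\Big|\frac{p^d}{(J+1)^d}\sum_j\rho_a(\phi_{u_j}x)e_\theta(u_j)-\int_{[0,p)^d}\rho_a(\phi_ux)e_\theta(u)\,du\Big|\le\gamma p^d .
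\end{equation}
For a large integer $n$ put $\bar p=np+Jq$ and $\bar q=\bar p+p$. These numbers are rationally independent because $J\neq0$. Let $B$ be a shape with sides in $\{\bar p,\bar q\}$. Given $j$, cut its $i$-th side into $j_i$ intervals of length $q$, then $n$ or $n+1$ intervals of length $p$, then $J-j_i$ intervals of length $q$. The product grid divides $B$ into at most $(n+J+1)^d$ cells, each a translate of a shape of $\PP$. Let $\WW_B$ be the finite set of $P$-tilings obtained by giving types to the cells of one of these grids.

For each shape of $\PP$, order the types of this shape and cut $[0,1)$ accordingly into consecutive half-open intervals $I_a(x)$ of length $\rho_a(x)$. Now choose $j$ and $\xi\in[0,1)$ uniformly and independently. Give the cell with corner $c$ the type $a$ of the appropriate shape for which $\xi\in I_a(\phi_cx)$. \emph{The same $\xi$ serves for all cells.} (Turning continuous functions into partitions by an auxiliary parameter in $[0,1]$ is a device from \cite{Dow05,DH13}.) Let $\lambda_x$ be the law on $\WW_B$ of the resulting tiling. Each $\lambda_x(w)$ is continuous in $x$, because the endpoints of the intervals are. For fixed $x$ and $j$, the tiling changes only when $\xi$ crosses an endpoint. Hence $\lambda_x$ has at most
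$$D=(J+1)^d(n+J+1)^d\,\sharp P$$
atoms.

Let us compute the mean discrepancy. The implied constants below do not depend on $n,x,\theta$. All but $O(n^{d-1})$ cells are translates of $[0,p)^d$. The set of corners of these translates differs from $\{u_j+pv:v\in\{0,\dots,n-1\}^d\}$ by $O(n^{d-1})$ points. So if $B_a=[0,p)^d$, the $\lambda_x$-mean of $|B_a|\sum_{(a,c)\in w}e_\theta(c)$ equals
$$\sum_ve_\theta(pv)\,\frac{p^d}{(J+1)^d}\sum_j\rho_a(\phi_{u_j}\phi_{pv}x)e_\theta(u_j)+O(n^{d-1}).$$
By \eqref{weyl}, and since $|B\setminus[0,np)^d|=O(n^{d-1})$, this is within $\gamma|B|+O(n^{d-1})$ of $\int_BF_a(\phi_tx)e_\theta(t)\,dt$. For the other types $\Delta_{a,\theta}=O(n^{d-1})$. We fix $n$ so large that, for all $B,a,x,\theta$,
\begin{equation}\label{mean}
\Big|\int\Delta_{a,\theta}(x,w)\,d\lambda_x(w)\Big|\le2\gamma|B|\qquad\text{and}\qquad D\le\exp(\epsilon\bar p^{\,d}/2).
\end{equation}

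\underline{\emph{Step 2:} Removal of the small atoms.}
Let $\kappa=\gamma/(4D)$ and let $\tilde\lambda_x$ be the probability vector proportional to $(\lambda_x-\kappa)_+$. It is continuous in $x$. Its $\ell^1$-distance to $\lambda_x$ is at most $2\kappa D=\gamma/2$, so it satisfies the first inequality of \eqref{mean} with $3\gamma$ in place of $2\gamma$.

The closed set $L_w=\{x:\lambda_x(w)\ge\kappa\}$ contains $\{x:\tilde\lambda_x(w)>0\}$, and $\phi_cL_w\subset K_a$ for $(a,c)\in w$. Choose an integer $M$ with $|\lambda_{\phi_tx}(w)-\lambda_x(w)|<\kappa$ for all $B,w,x$ and $\|t\|\le1/M$. If $\phi_tx\in L_w$ for such a $t$, then $w$ is an atom of $\lambda_x$. Thus
\begin{equation}\label{mult}
\{\phi_tx:t\in[0,1/M]^d\}\text{ meets $L_w$ for at most $D$ tilings }w\in\WW_B .
\end{equation}

\underline{\emph{Step 3:} Independent repetition.}
For a large integer $m$ put $p'=m\bar p$ and $q'=m\bar q$. A shape $B'=mB$ is the disjoint union of $m^d$ translates $c_l+B$. The types of shape $B'$ are the families $b=(w_l)_l$ of elements of $\WW_B$, with $w(b)=\bigcup_l(w_l+c_l)$. On these types consider the product law $\Lambda_x=\bigotimes_l\tilde\lambda_{\phi_{c_l}x}$. In the sum
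$$\Delta_{a,\theta}(x,w(b))=\sum_le_\theta(c_l)\,\Delta_{a,\theta}(\phi_{c_l}x,w_l)$$
the terms are independent, have modulus at most $2|B|$, and have means of modulus at most $3\gamma|B|$. Hoeffding's inequality, applied to the real and imaginary parts, gives
$$\Lambda_x\big\{b:\ |\Delta_{a,\theta}(x,w(b))|>5\gamma|B'|\big\}\le4\exp(-\gamma^2m^d/8).$$
Let $\Delta^*(x,b)=\max_{a,\theta}|\Delta_{a,\theta}(x,w(b))|/|B'|$, a continuous function of $x$. The function $\theta\mapsto\Delta_{a,\theta}/|B'|$ is Lipschitz with constant $4\pi dq'=O(m)$. So, up to an error $\gamma$, the maximum may be taken over a fixed net of $O(m^d)$ frequencies. For $m$ large the union bound gives $\Lambda_x\{b:\Delta^*(x,b)\le6\gamma\}>0$ for all $x$ and $B'$. We may then define continuous functions
$$\rho_b(x)=\frac{\Lambda_x(b)\,(7\gamma-\Delta^*(x,b))_+}{\sum_{b':\,B_{b'}=B_b}\Lambda_x(b')\,(7\gamma-\Delta^*(x,b'))_+},$$
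and these form a rule $\PP'$.

If $x\in K_b$, then $\Delta^*(x,b)\le7\gamma$, which gives (i). Also $\phi_{c_l}x\in L_{w_l}$ for all $l$, so $\PP'$ refines $\PP$. Finally cover $[0,1]^d$ by $M^d$ cubes of side $1/M$ and apply \eqref{mult} for each cube, each shape and each $l$. The number of types in (ii) is at most
$$(2M)^dD^{m^d}\le(2M)^d\exp(\epsilon p'^d/2).$$
As $M$ does not depend on $m$, both (ii) and $p'\ge1/\epsilon$ hold for large $m$. The last assertion is clear from the construction.
\end{proof}

\subsubsection{The inverse limit}

Let $\PP_0$ be the rule with sides $\alpha,\beta$ and one type of each shape. For $k\ge1$ we obtain $\PP_k$ from $\PP_{k-1}$ with $\epsilon=1/k$, by Lemma \ref{split} if $k$ is odd and by Proposition \ref{key} if $k$ is even. The smaller side $p_k$ tends to infinity.

Let $Y$ be the set of points $y=(x,\TT_0,\TT_1,\dots)\in X\times\prod_k\Omega_{P_k}$ such that, for all $k$,
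\begin{itemize}
\item $\phi_cx\in K_a$ for every $(a,c)\in\TT_k$,
\item $\TT_k$ is obtained from $\TT_{k+1}$ by replacing each tile $(b,c)$ with $w(b)+c$.
\end{itemize}
This set is compact and invariant under the diagonal action $\Psi=(\psi_t)_t$. We put $\pi(y)=x$ and let $\Sigma$ be the set of $y\in Y$ for which $0$ is a corner of $\TT_0$.

We have $\pi(\Sigma)=X$. Indeed, given $x$ and $k$, tile $\R^d$ by the cubes $c+[0,p_k)^d$, $c\in p_k\Z^d$, with types $a\in P_k$ satisfying $\rho_a(\phi_cx)>0$. Subdivide down to level $0$ and let $k\to\infty$ along a subsequence. The action $\Psi$ is free, because a period of $y$ preserves the $p_k$-separated set of corners of $\TT_k$ for every $k$. Finally the tilings determine $x$: if $k$ is odd and $(a,c)\in\TT_k$ covers $0$, then $x$ lies in $\phi_{-c}K_a$, which has diameter at most $1/k$.

\begin{lem}\label{close}
For any $\gamma>0$ there is an integer $R\ge1$ with the following property. Let $k\ge R$ and $y,y'\in Y$ with $\dist(\pi y,\pi y')\le1/R$. Suppose that for each tile $(a,c)$ of $\TT_k(y)$ meeting $[-R,R]^d$ there is a tile $(a,c')$ of $\TT_k(y')$ with $\|c-c'\|\le1/R$. Then $\dist(y,y')\le\gamma$.
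\end{lem}

\begin{proof}
The hypothesis on the tiles passes to all levels below $k$. Counterexamples with $R\to\infty$ would thus accumulate on a pair $y\ne y'$ with $\pi y=\pi y'$ and $\TT_l(y)\subset\TT_l(y')$ for all $l$. An inclusion between tilings of $\R^d$ is an equality, so this is absurd.
\end{proof}

\begin{lem}\label{entropy}
Every fibre of $\pi$ has zero topological entropy, and $h(\nu\,|\,X)=0$ for all $\nu\in\MM_\Psi(Y)$.
\end{lem}

\begin{proof}
Fix $\gamma>0$, take $R$ from Lemma \ref{close}, and let $k\ge R$ be even. The \emph{$N$-record} of $y$ is the set of pairs $(b,\lfloor Rc\rfloor)$, where $(b,c)$ runs over the tiles of $\TT_k(y)$ meeting $[-R,N+R]^d$. It is a Borel function of $y$. By Lemma \ref{close}, two points of one fibre with the same $N$-record satisfy $\dist(\psi_ty,\psi_ty')\le\gamma$ for all $t\in[0,N]^d$.

We count the records above a given $x$. Let $\ell=\lfloor p_k\rfloor$. A half-open cube of the grid $\ell\Z^d$ contains at most one corner $c$ of $\TT_k$, and there are $(R\ell)^d$ possibilities for $\lfloor Rc\rfloor$. Once this is chosen, $c$ lies in a known unit cube. Since $\phi_cx\in K_b$, Proposition \ref{key}(ii) leaves at most $\exp(p_k^d/k)$ possibilities for $b$. Only $(N/\ell+O(1))^d$ cubes are involved. Uniformly in $x$, the number of records is therefore at most $\exp((\eta_k+o(1))N^d)$ as $N\to\infty$, where
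$$\eta_k=\ell^{-d}\log\big(1+(R\ell)^d\exp(p_k^d/k)\big)\xrightarrow{k\to\infty}0 .$$
This proves the first assertion.

Let $\QQ$ be a finite partition of $Y$ with $\nu$-null boundaries. Let $U_\gamma$ be the set of points at distance at most $\gamma$ from an atom other than their own, so that $\nu(U_\gamma)\to0$ as $\gamma\to0$. Fix $\pi(y)$, the $N$-record of $y$, and $v\in\{0,\dots,N-1\}^d$. Then $\psi_vy$ ranges over a set of diameter at most $\gamma$, which lies either in one atom or in $U_\gamma$. Hence
$$H_\nu\Big(\bigvee_v\psi_{-v}\QQ\,\Big|\,X\Big)\le(\eta_k+o(1))N^d+N^d\,\nu(U_\gamma)\log\sharp\QQ .$$
Divide by $N^d$ and let $N\to\infty$, then $k\to\infty$, then $\gamma\to0$. We get $h(\nu,\QQ\,|\,X)=0$. There are such partitions of arbitrarily small diameter, so $h(\nu\,|\,X)=0$.
\end{proof}

\begin{lem}\label{average}
For any $f\in C(Y)$, $\theta\in\R^d$ and $\epsilon>0$ there is $G\in C(X)$ with
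$$\limsup_{N\to\infty}\ \sup_{y\in Y}\Big|\frac1{N^d}\int_{[0,N)^d}(f-G\circ\pi)(\psi_ty)\,e_\theta(t)\,dt\Big|\le2\epsilon .$$
\end{lem}

\begin{proof}
We may assume $|f|\le1$. Choose $\gamma$ such that $f$ varies by at most $\epsilon$ between points at distance at most $\gamma$, and take $R$ from Lemma \ref{close}. Let $k\ge\max(R,\|\theta\|)$ be odd and so large that $4dR/p_k+1/k\le\epsilon$. For $a\in P_k$ choose $y_a\in Y$ with $(a,0)\in\TT_k(y_a)$ and put
$$z_a=\frac1{|B_a|}\int_{B_a}f(\psi_uy_a)e_\theta(u)\,du .$$
If there is no such $y_a$, put $z_a=0$. Thus $|z_a|\le1$. We take $G=\sum_{a\in P_k}z_aF_a$.

Let $(a,c)\in\TT_k(y)$ and suppose $u+[-R,R]^d\subset B_a$. The points $\psi_{c+u}y$ and $\psi_uy_a$ share the tile $(a,-u)$, which covers $[-R,R]^d$. They both project into $\phi_uK_a$, a set of diameter at most $1/k$. By Lemma \ref{close} they are $\gamma$-close. The other values of $u$ fill a proportion at most $2dR/p_k$ of $B_a$, so
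$$\Big|\int_{c+B_a}f(\psi_ty)e_\theta(t)\,dt-|B_a|z_ae_\theta(c)\Big|\le\Big(\epsilon+\frac{4dR}{p_k}\Big)|B_a| .$$
Summing over the tiles which make up a tile $(b,c)$ of $\TT_{k+1}(y)$, we obtain
\begin{align*}
\Big|\int_{c+B_b}(f-G\circ\pi)(\psi_ty)e_\theta(t)\,dt\Big|
&\le\Big(\epsilon+\frac{4dR}{p_k}\Big)|B_b|+\Big|\sum_az_a\Delta_{a,\theta}(\phi_c\pi y,w(b))\Big|\\
&\le2\epsilon|B_b|,
\end{align*}
by Proposition \ref{key}(i). Up to a set of volume $O(N^{d-1})$, uniformly in $y$, the cube $[0,N)^d$ is a union of such tiles.
\end{proof}

\begin{prop}\label{three}
The extension $\pi:Y\to X$ satisfies (1), (2) and (3) of Theorem \ref{maind}.
\end{prop}

\begin{proof}
(1) follows from Lemma \ref{entropy} and the Abramov--Rokhlin formula $h(\nu)=h(\pi\nu)+h(\nu\,|\,X)$, which holds for $\Z^d$-actions \cite{WZ92}.

(2) Let $\nu,\nu'$ be invariant under a lattice $H$, with $\pi\nu=\pi\nu'$. For $f\in C(Y)$ the function $u(t)=\int f\circ\psi_t\,d(\nu-\nu')$ is continuous and $H$-periodic. It does not change when $f$ is replaced by $f-G\circ\pi$. By Lemma \ref{average}, $N^{-d}\int_{[0,N)^d}u\,e_\theta\to0$ for every $\theta$. All Fourier coefficients of $u$ therefore vanish, so $u(0)=0$ and $\nu=\nu'$. This applies in particular to $\Psi$-invariant measures.

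(3) Let $g\in L^2(\nu)$ satisfy $g\circ\psi_t=e_\theta(t)g$ for all $t$. So does $g_0=g-\mathbb E_\nu(g\,|\,X)$. For $f\in C(Y)$, $G\in C(X)$ and $t\in\R^d$ we then have
$$\langle f,g_0\rangle=\langle f-G\circ\pi,g_0\rangle=\big\langle e_{-\theta}(t)\,(f-G\circ\pi)\circ\psi_t,\ g_0\big\rangle .$$
Averaging over $t$ and using Lemma \ref{average} we get $\langle f,g_0\rangle=0$. Hence $g_0=0$.
\end{proof}

\subsubsection{General case}

\begin{proof}[Proof of Theorem \ref{maind}]
It remains to replace $Y$ by a zero-dimensional tiling flow. For $d\ge2$ this needs an argument, since two parts of a tiling might slide along an infinite fault.

Let $\Gamma=\Z\alpha+\Z\beta$. Call $y\in Y$ \emph{arithmetic} when all the corners of $\TT_0(y)$ lie in one coset of $\Gamma^d$. Corners of higher levels are corners of $\TT_0(y)$, so they then lie in the same coset. By construction, the corners inside one tile of any level are congruent modulo $\Gamma^d$. Along every orbit, the times at which $[-R,R]^d$ is not inside one tile of level $k$ have upper density at most $2dR/p_k$. Letting $k$ and then $R$ go to infinity, we see that the arithmetic points have full measure for every $\Psi$-invariant measure. They form a $\Psi$-invariant Borel set. Averaging over a fundamental domain shows that it also has full measure for every measure invariant under a lattice.

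Choose a countable base of $\R^d$ made of bounded open boxes $U$ whose boundaries miss $\Gamma^d$. For $y\in\Sigma$ let $\sigma(y)$ list, for all $k$, all $a\in P_k$ and all $U$, whether $\TT_k(y)$ meets $\{a\}\times U$. This is a point of a Cantor set $C$, and $\sigma:\Sigma\to C$ is continuous at arithmetic points. Moreover
\begin{equation}\label{sep}
y_n\to y,\quad y_n'\to y',\quad\lim\sigma(y_n)=\lim\sigma(y_n')\quad\Longrightarrow\quad y=y' .
\end{equation}
Indeed, let $(a,c)\in\TT_k(y)$ and $c\in U$. For large $n$ the tiling $\TT_k(y_n)$ meets $\{a\}\times U$, hence so does $\TT_k(y'_n)$. Therefore $\TT_k(y')$ meets $\{a\}\times\overline U$. Shrinking $U$ gives $(a,c)\in\TT_k(y')$. Thus $y$ and $y'$ have the same tilings, and these determine the $X$-coordinate.

Define an equivariant map $\iota:Y\to\Omega_{P_0\times C}$ by
$$\iota(y)=\big\{\big((a,\sigma(\psi_cy)),c\big):(a,c)\in\TT_0(y)\big\},$$
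and let $\widehat Y$ be the closure of its image. Suppose that $y_n\to y$, $y'_n\to y'$, and that $\iota(y_n)$ and $\iota(y_n')$ have the same limit. Approximate one tile of this limit by tiles of $\iota(y_n)$ and $\iota(y_n')$, with corners $c_n$ and $c'_n$. Then \eqref{sep}, applied to $\psi_{c_n}y_n$ and $\psi_{c'_n}y'_n$, yields $y=y'$. Hence $\iota^{-1}$ extends to a factor map $\tau:\widehat Y\to Y$, and $\widehat Y$ is free. Since $\iota$ is continuous at arithmetic points, each of them has a single preimage under $\tau$. So $\pi\circ\tau$ inherits (1), (2) and (3) from Proposition \ref{three}.

Consider a connected subset of the transversal of $\widehat Y$. On this set the $C$-label of the tile at the origin is constant. By \eqref{sep} so is $\tau$, and with it the position and shape of every tile. The label of each tile is then a continuous map to $C$, hence constant. The transversal is thus totally disconnected, and being compact it is zero-dimensional.

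If $X$ is minimal, any minimal subset of $\widehat Y$ maps onto $X$ and has the same properties.
\end{proof}

For $d=1$ every point is arithmetic, so $\tau$ is a conjugacy. In this case $\Sigma$ itself is zero-dimensional, and we work with $\pi:Y\to X$, whose fibres have zero topological entropy.

\begin{proof}[Proof of Theorem \ref{main}]
For a flow we take the first return map to $Z=\Sigma$. It is aperiodic because $\Psi$ is free. If the $\phi_t$ are onto, we first pass to the natural extension, which is a flow and is faithful and principal.

In general let $\varpi(u)=\sup\{\dist(x,\phi_tx):x\in X,\ 0\le t\le u\}$. Let $\widetilde X$ be the set of paths $\omega:\R\to X$ with $\dist(\omega(s),\omega(t))\le\varpi(|s-t|)$ for all $s,t$. It is compact for locally uniform convergence, and translation of the parameter makes it a flow. The set
$$X^+=\{\omega\in\widetilde X:\ \omega(t)=\phi_t\omega(0)\text{ for all }t\ge0\}$$
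is closed and forward invariant. The map $\omega\mapsto\omega(0)$ sends it onto $X$, as paths which are constant in negative time show. The invariant measures of $X^+$ are carried by the intersection of its forward images. This intersection is the set of complete orbits, that is, the natural extension of $\bigcap_t\phi_tX$. Hence $X^+\to X$ is faithful and principal.

Apply the construction to $\widetilde X$ and let $Z=\Sigma\cap\pi^{-1}X^+$. This compact set is mapped into itself by the first return map, and $\pi(Z)=X^+$ because $\pi(\Sigma)=\widetilde X$. Its suspension is a forward invariant subset of $Y$, whose invariant measures are $\Psi$-invariant. It is therefore a faithful principal extension of $X^+$, hence of $X$.
\end{proof}

\subsection{Optimality of the roof function}

\begin{prop}\label{sharp}
The flow $\phi_t(v,z)=(v,z+vt)$ on $X=[1,2]\times\R/\Z$ has no faithful extension by a suspension flow whose roof takes its values in a cyclic group $c\Z$.
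\end{prop}

\begin{proof}
The height modulo $c$ maps such a suspension onto the unit speed flow on $\R/c\Z$. The extension thus factors through a closed invariant set $M\subset X\times\R/c\Z$ projecting onto $X$. If $cv$ is irrational, the torus $\{v\}\times\R/\Z\times\R/c\Z$ is minimal, hence contained in $M$. These tori are dense, so $M$ is the whole product. If $cv$ is rational, the torus is a union of periodic orbits. Their invariant measures are distinct, and they all project to Lebesgue measure on $\{v\}\times\R/\Z$. Lifting them to the suspension contradicts faithfulness.
\end{proof}

Consequently a finite set of positive numbers can replace $\{\alpha,\beta\}$ in Theorem \ref{main} if and only if it contains two rationally independent elements.

\section{Applications to symbolic extensions}\label{appli}

From now on $d=1$.

\subsection{Superenvelopes}

The \emph{entropy function} of a symbolic extension $\chi$ is $h^\chi(\mu)=\sup\{h(\nu):\chi\nu=\mu\}$. The functions of this form are exactly the finite affine superenvelopes of the entropy structure. This is proved in \cite{BD04} for discrete systems and in \cite[Theorem 3.2]{BS} for flows, and the reader may take it as a definition. The infimum of the topological entropies of the symbolic extensions of a flow is denoted by $h_{sex}(\Phi)$.

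The \emph{$\delta$-tail} of a point $x$ is the set of points whose forward orbit stays within $\delta$ of that of $x$. A homeomorphism is \emph{asymptotically $h$-expansive} when the topological entropy of the $\delta$-tail of $x$ tends to $0$ with $\delta$, uniformly in $x$. We use the following facts.
\begin{itemize}
\item[(F1)] The time-one map of a suspension over a subshift is asymptotically $h$-expansive \cite{BW72,Bow72}.
\item[(F2)] This property lifts through any extension whose fibres have zero topological entropy \cite{Led79}.
\item[(F3)] A homeomorphism with this property has a principal symbolic extension \cite{BFF02}.
\item[(F4)] Any symbolic extension of an aperiodic zero-dimensional invertible system may be replaced by a faithful one with the same entropy function \cite{BD04,Ser12}.
\item[(F5)] For a symbolic extension $\chi$ of a discrete system, $h^\chi$ and $h^\chi-h$ are bounded and upper semi-continuous \cite{BD04}.
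\end{itemize}

\subsection{Characterization of faithful symbolic extensions}

\begin{thm}\label{symb}
Let $E$ be a finite affine superenvelope of a flow $(X,\Phi)$. There is a faithful symbolic extension $\Pi:V^r\to X$, with $V$ aperiodic and $r$ taking its values in $\{\alpha,\beta\}$, such that $h(\nu)=E(\Pi\nu)$ for every invariant measure $\nu$ of $V^r$.
\end{thm}

\begin{proof}
Let $\chi:X'\to X$ be a symbolic extension with $h^\chi=E$, and let $\pi:Z^r\to X$ be the extension built for Theorem \ref{main}. Consider the fibre product $W=\{(x',y)\in X'\times Z^r:\chi x'=\pi y\}$. It is the suspension, under the lift of $r$, of an extension $(Z',S')$ of $(Z,S)$.

The fibres of $W\to X'$ are copies of fibres of $\pi$, so they have zero entropy. Hence $W\to X'$ is principal, and the time-one map of $W$ is asymptotically $h$-expansive by (F1) and (F2). The same holds for $S'$. Indeed $r$ is locally constant, so for small $\delta$ all points of a $\delta$-tail for $S'$ have the same successive return times. This tail is then contained in a $\delta'$-tail of the time-one map, where $\delta'\to0$ as $\delta\to0$. Its entropy for $S'$ is at most $\beta$ times its entropy for the time-one map.

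By (F3), $Z'$ has a principal symbolic extension. Composing it with $Z'\to Z$ gives a symbolic extension $\chi'$ of $Z$. Let $m$ be $S$-invariant and $\mu=\pi\Theta m$. The lifts of $m$ to $Z'$ correspond to the lifts of $\Theta m$ to $W$. Each of the latter has the entropy of its marginal on $X'$, which is a lift of $\mu$. Every lift of $\mu$ to $X'$ occurs in this way, by taking its relatively independent joining with $\Theta m$ over $\mu$. Abramov's formula gives
$$h^{\chi'}(m)=E(\pi\Theta m)\int r\,dm .$$
By (F4) there is a faithful symbolic extension $V\to Z$ with this entropy function. It is aperiodic since $Z$ is. The composition $V^r\to Z^r\to X$ is faithful, and Abramov's formula yields the stated entropy.
\end{proof}

\subsection{Coding by two intervals}

Let $\Omega_{\alpha,\beta}$ be the flow of all tilings of $\R$ by unlabelled intervals of lengths $\alpha$ and $\beta$. It is the suspension of the full shift $\{\alpha,\beta\}^\Z$ under the zeroth coordinate. Its topological entropy $h_{\alpha,\beta}$ is the root of $e^{-\alpha h}+e^{-\beta h}=1$. The next statement is a topological counterpart of \cite{Rud76}.

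\begin{thm}\label{rudolph}
If $\sup E<h_{\alpha,\beta}$, the extension in Theorem \ref{symb} may be chosen to be a subflow of $\Omega_{\alpha,\beta}$. In particular a flow is a faithful factor of a subflow of $\Omega_{\alpha,\beta}$ if $h_{sex}(\Phi)<h_{\alpha,\beta}$, whereas it is a factor of no such subflow if $h_{sex}(\Phi)>h_{\alpha,\beta}$.
\end{thm}

\begin{proof}
The second sentence follows from the first and the definition of $h_{sex}$. Fix $s$ with $\sup E<s<h_{\alpha,\beta}$. Let $\WW$ be the set of words with $u$ letters $\alpha$ and $v$ letters $\beta$. Each of them tiles an interval of length $\ell=u\alpha+v\beta$. By Stirling's formula, $\ell^{-1}\log\sharp\WW\to h_{\alpha,\beta}$ when $u,v\to\infty$ with $u/(u+v)\to e^{-\alpha h_{\alpha,\beta}}$. We fix $u,v\ge2$ with $\sharp\WW>e^{s\ell}$.

A \emph{code word} consists of the header $\beta\alpha^{2u+1}\beta$, a flag equal to $\alpha\beta$ or $\beta\alpha$, and a content made of $M$ or $M+1$ words of $\WW$. The interval it tiles has length
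$$p=(2u+2)\alpha+3\beta+M\ell\qquad\text{or}\qquad q=p+\ell .$$
These numbers are rationally independent because $(2u+2)v\ne3u$. We fix $M$ so large that $(\sharp\WW)^M\ge e^{sq}$. In a concatenation of code words, a run of $2u+1$ letters $\alpha$ occurs only in a header. So the code words can be recognized.

Apply Theorem \ref{symb} with $(p,q)$ in place of $(\alpha,\beta)$. It is enough to embed the resulting flow $V^r$ in $\Omega_{\alpha,\beta}$. After recoding, $r$ depends only on the zeroth letter. Since $h_{top}(V^r)=\sup E<s$, Abramov's formula and the variational principle show that $-sr$ has negative pressure on $V$. Hence there is $n_0$ such that, for $n\ge n_0$,
$$\sum_{a_1\cdots a_n\text{ word of }V}e^{-s(r(a_1)+\dots+r(a_n))}\le1 .$$
The words with a given sequence $(r_1,\dots,r_n)$ of roof values therefore number at most $e^{sqn}\le(\sharp\WW)^{Mn}$. We map them injectively to concatenations of $n$ code words of lengths $r_1,\dots,r_n$, in which the first flag is $\alpha\beta$ and the others are $\beta\alpha$.

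As $V$ is aperiodic, Krieger's marker lemma \cite[Lemma 2.2]{Boy83} gives a clopen set which every orbit visits with gaps between $n_0$ and $2n_0+1$. Cut each sequence at these visits and replace each word by its image. Lengths are preserved, so we get a continuous equivariant map $V^r\to\Omega_{\alpha,\beta}$. It is injective: the headers locate the letters, the flags locate the cuts, and the contents identify the words.
\end{proof}

\begin{cor}
A $C^\infty$ flow on a compact manifold, with or without fixed points, has a faithful principal extension by a subflow of $\Omega_{\alpha,\beta}$ whenever $h_{top}(\Phi)<h_{\alpha,\beta}$.
\end{cor}

\begin{proof}
The time-one map is asymptotically $h$-expansive \cite{Buz97}, so it has a principal symbolic extension by (F3). So does the flow, by \cite[Theorem 3.3]{BS}. We apply Theorem \ref{rudolph} to $E=h$.
\end{proof}

\section{Singular suspension flows}\label{sing}

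Let $g:\N\to(0,\infty)$ be nonincreasing, with $g(n)\to0$ and $\sum_ng(n)=\infty$. On $\{0,1\}^\Z$ define $f_g(x)=g(\min\{|n|:x_n=1\})$ and $f_g(0^\infty)=0$. For a subshift $X$ containing $0^\infty$, the suspension $X^{f_g}$ is a topological flow with one fixed point, called a \emph{singular symbolic flow} \cite[Section 4]{BS}. Two such flows over the same subshift are orbit equivalent, by rescaling the vertical coordinate.

Burguet and Shi ask whether finite entropy forces a singular symbolic flow to have a symbolic extension. They also ask whether a singular flow with no symbolic extension can be orbit equivalent to one with the same entropy and a principal symbolic extension. The answers are no and yes, respectively.

\begin{thm}
There are a subshift $X$ and functions $g,g'$ as above such that $X^{f_g}$ and $X^{f_{g'}}$ have the same finite topological entropy, the first has no symbolic extension, and the second has a principal one.
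\end{thm}

\begin{proof}
\underline{\emph{Step 1:} The subshift.}
By \cite{DS03}, any nondecreasing limit of nonnegative affine upper semi-continuous functions on a metrizable Choquet simplex is, up to an affine homeomorphism, the entropy function of a zero-dimensional invertible system. We apply this to $m\mapsto m(\mathbb Q)$ on the probability measures of $[0,1]$. We get a system $(Z_0,S_0)$ whose ergodic measures form a continuous family $(m_s)_{s\in[0,1]}$, with $h(m_s)=1$ for rational $s$ and $h(m_s)=0$ otherwise. Let $(Z,S)$ be its product with the odometer on the $2$-adic integers $\Z_2$. Let $v(z)\in\N\cup\{\infty\}$ be the valuation of the second coordinate of $z$.

Choose finite clopen partitions $\QQ_k$ of $Z_0$ with $\diam S_0^iQ\le2^{-k}$ for $Q\in\QQ_k$ and $|i|\le2^k$. Number the pairs $(k,Q)$ by distinct positive integers, in increasing order of $k$, and let $N_k$ be the last number used at level $k$. Let $L(z)$ be the number of $(v(z),Q)$, where $Q\in\QQ_{v(z)}$ contains the first coordinate of $z$. Put $L(z)=\infty$ if $v(z)=\infty$. The map $L:Z\to\N\cup\{\infty\}$ is continuous. The sequence $(L(S^iz))_{i\in\Z}$ determines $z$, because each valuation $k$ occurs at some time $|i|\le2^k$.

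Let $Z_*=Z_0\times(\Z_2\setminus\Z)$, and let $X_1$ be the subshift generated by the sequences
$$\cdots1\,0^{L(S^{-1}z)}\,1\,0^{L(z)}\,1\,0^{L(Sz)}\cdots,\qquad z\in Z_* .$$
It contains $0^\infty$. By compactness of $Z$, any of its points with infinitely many $1$'s in both directions is a shift of such a sequence. We take $X=X_1\cup X_2$, where $X_2$ is the subshift defined by forbidding $00$.

\medskip
\underline{\emph{Step 2:} The roof functions.}
For any admissible $g$, the flow crosses the block $1\,0^{L(z)}$ in time
$$T(z)=\sum_{i=0}^{L(z)}g\big(\min(i,L(z)+1-i)\big)\ge g(0).$$
By Poincar\'e recurrence, every ergodic measure of $X_1^{f_g}$ other than the mass at the fixed point lives on a Borel copy of the suspension of $Z_*$ under $T$. Its entropy is thus at most $h_{top}(S)/g(0)=1/g(0)$. The entropy of $X_2^{f_g}$ is positive and finite, hence so is that of $X^{f_g}$.

Choose integers $M_k>N_k$, with $M_{-1}=0$ and $M_k-M_{k-1}$ increasing. Let $g=1/(M_k-M_{k-1})$ on $[M_{k-1},M_k)$. This function is admissible and gives $T\le2(v+1)$. Let $g'(n)=c/\sqrt{n+1}$, with $c$ chosen so that the two flows have the same entropy. Since $ng'(n)\to\infty$, the suspension of the full shift under $f_{g'}$ has a principal symbolic extension \cite[Theorem 4.8(3)]{BS}. So does its subflow $X^{f_{g'}}$.

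\medskip
\underline{\emph{Step 3:} Conclusion.}
Let $\hat m_s$ be the product of $m_s$ with Haar measure. We have $\int T\,d\hat m_s\le4$, so $\hat m_s$ induces an invariant probability measure $\nu_s$ on $X^{f_g}$. By Abramov's formula, $h(\nu_s)\ge1/4$ for rational $s$ and $h(\nu_s)=0$ otherwise.

The map $s\mapsto\nu_s$ is continuous. Indeed, for a continuous $F$ we have $\int F\,d\nu_s=\int\widetilde F\,d\hat m_s\big/\int T\,d\hat m_s$, where $\widetilde F(z)$ is the integral of $F$ along the crossing of the block $1\,0^{L(z)}$. Both $\widetilde F$ and $T$ are continuous on $Z_*$ and bounded by a multiple of $v+1$. We integrate first over $Z_0$ and then apply dominated convergence on $\Z_2$.

Suppose that $X^{f_g}$ has a symbolic extension. Then so does its time-one map \cite[Theorem 3.3]{BS}. Let $E$ be the corresponding entropy function. We conclude by a semi-continuity argument of the kind used in \cite{BFF02,DN05}. Put $e=\inf_s(E-h)(\nu_s)$, which is finite. We have $E(\nu_s)\ge e+1/4$ for rational $s$, hence for all $s$ by (F5). Therefore $(E-h)(\nu_s)\ge e+1/4$ for irrational $s$, hence for all $s$ by (F5) again. This contradicts the definition of $e$.
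\end{proof}

\end{document}
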